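# Sofic Representations with Conjugate Amplifications Are Conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two graphs, or two tuples of permutations, are close if some bijection between their ground sets preserves almost all edges. Replacing each of them by $k$ disjoint copies, an operation known as amplification, can bring them closer. We bound this effect independently of $k$: if the amplifications are at normalised distance $t$, then the originals are at distance at most $2t^{1/3}$.

Consequently, two sofic representations of the same dimension that have conjugate amplifications are themselves conjugate. This solves an open problem of Munteanu and Păunescu, who had settled the cases of bounded amplifications and of expanders.

We also show that no linear bound is possible. For $k=2$, we determine the optimal bound up to a constant factor: it is $\Theta(t\log(1/t))$.

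## 1 Introduction

Comparing finite objects up to relabelling and a small fraction of errors is basic to the study of both sparse graph limits and sofic groups. We treat the two settings together. A *structure* $A=(V;R_1,\dots,R_d)$ consists of a finite set $V$ and relations $R_s\subseteq V^2$, whose elements we call *edges*. If $B=(W;S_1,\dots,S_d)$ has the same order, that is, $|W|=|V|$, we let
$$
\delta(A,B):=\min_{\pi}\frac{\sum_s|\pi(R_s)\,\triangle\,S_s|}{\sum_s(|R_s|+|S_s|)},
$$
where $\pi$ ranges over the bijections $V\to W$, and $0/0:=0$.

For graphs, this is edit distance normalised by the number of edges. A tuple of permutations becomes a structure if we identify each permutation $\sigma$ with the relation $\{(v,\sigma v)\mid v\in V\}$. Then $\delta$ is the average normalised Hamming distance between two tuples, minimised over simultaneous conjugations.

**The Amplification Construction.** The *$k$-fold amplification* $kA$ is the disjoint union of $k$ copies of $A$. We let
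$$
\delta_k(A,B):=\delta(kA,kB)\qquad\text{and}\qquad \delta^{\mathsf{amp}}(A,B):=\inf_k\delta_k(A,B).
$$
Elek [3] introduced amplification as a sparse counterpart of the blowups used for dense graphs. On connected bounded-degree graphs of the same order, $\delta^{\mathsf{amp}}$ is his *geometric distance*, up to factors depending on the degree bound.

We always have $\delta^{\mathsf{amp}}\le\delta$. A converse is not obvious, because an alignment of $kA$ with $kB$ may cut each copy of $A$ in a different way and scatter the pieces over many copies of $B$.

**Sofic Representations.** Păunescu's space $\mathrm{Sof}(\Gamma)$ [13] consists of the sofic representations of a group $\Gamma$, where two are identified if they have conjugate amplifications. For representations of the same dimension, is this relation simply conjugacy? Munteanu and Păunescu [11, Open Problem 6.1] pose this question for the free group $F_2$ and expect a positive answer. Atkinson and Kunnawalkam Elayavalli [1] also raise it and describe it as very difficult. We answer it for all countable groups. The notation is explained in Section 2.

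**Theorem 1 (Cancellation).** *Let $\Gamma$ be a countable group, $\mathcal U$ an ultrafilter on $\mathbb N$, and $(n_l)$, $(k_l)$ arbitrary sequences of positive integers. Let $\Theta_1,\Theta_2\colon\Gamma\to\prod_{\mathcal U}\mathrm{Sym}(n_l)$ be homomorphisms. If $\Theta_1\otimes1_{k_l}$ and $\Theta_2\otimes1_{k_l}$ are conjugate in $\prod_{\mathcal U}\mathrm{Sym}(n_lk_l)$, then $\Theta_1$ and $\Theta_2$ are conjugate in $\prod_{\mathcal U}\mathrm{Sym}(n_l)$.*

**Integrality Gaps.** Theorem 1 rests on an estimate for finite structures. We regard $\delta^{\mathsf{amp}}$ as a relaxation of $\delta$ and bound its integrality gap, with no dependence on the order, the degrees or the number of relations.

**Theorem 2 (Upper Bounds).** *For all pairs of structures of the same order,*
$$
\delta\le 2\,(\delta^{\mathsf{amp}})^{1/3}.
$$
*If $k=2^a$, then also $\delta\le\delta_k\,(\log(4/\delta_k))^a$, where the right-hand side is read as $0$ if $\delta_k=0$.*

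For $k=2$, the second bound is optimal up to a constant factor.

**Theorem 3 (Lower Bound).** *There is a constant $c>0$ such that, for all sufficiently small $t>0$, there are quadruples $A,B$ of permutations of sets of the same size with*
$$
\delta_2(A,B)\le t\qquad\text{and}\qquad\delta(A,B)\ge c\,t\log(1/t).
$$

Theorems 1 and 2 follow from Theorem 6, and Theorem 3 follows from Proposition 4.

### 1.1 Related Work

The closest work is [11, Section 6], which proves two cases of Theorem 1 for sofic representations of $F_2$. If $(k_l)$ is bounded, the result follows from the approximate Birkhoff–von Neumann theorem of Păunescu and Rădulescu [14]. If one representation is an expander, a good alignment must keep some copy almost intact, and this even gives a linear bound. Our argument needs neither assumption. The analogue for unitaries is due to Atkinson (see [11, Theorem 6.2]). For amenable groups [4] and hyperfinite graphs [12], closeness already follows from local statistics, which amplification does not change.

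Our approach comes from Breitung, Gervens and Grohe [2], who bound the integrality gaps of *blowups*. For local edit distance, they round a fractional alignment to a random partial matching and complete it by shortcutting alternating paths. They then balance the number of unmatched vertices against the error accumulated along the shortcuts. We carry this idea over to amplifications, which they do not consider, and apply it repeatedly. Their bounds do not transfer directly (see Example 5). Indeed, they prove that blowups decrease edit distance by a factor of at most $2$, whereas by Theorem 3 the factor for amplifications is unbounded.

Exact cancellation goes back to Bernstein, Lindenbaum and Tarski; see Doyle and Qiu [5] for its history and for canonical division algorithms. Our shortcut operation is the classical subtraction of bijections, familiar from the involution principle [6]. Sharing random choices between vertices is in the spirit of correlated rounding [9]. The lower bound combines a quantitative relative of the parity obstruction for matchings on the line [8] with a rigid gadget similar in purpose to robustly self-ordered graphs [7].

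## 2 Preliminaries

We write $[k]:=\{1,\dots,k\}$, and $\log$ is the binary logarithm. For $R\subseteq V^2$, let
$$
kR:=\{((v_1,i),(v_2,i))\mid (v_1,v_2)\in R,\ i\in[k]\}.
$$
Thus $kA=(V\times[k];kR_1,\dots,kR_d)$.

For permutations $\sigma,\tau$ of an $n$-element set, $d_H(\sigma,\tau)$ is the fraction of points at which they differ. As relations, they satisfy $|\sigma\,\triangle\,\tau|=2n\,d_H(\sigma,\tau)$. If $g$ acts on both $V$ and $W$, we say that a map $\pi\colon V\to W$ *fails for $g$ at $v$* if $\pi(gv)\ne g\pi(v)$. Changing $\pi$ on a fraction $x$ of the points changes the fraction of failures for $g$ by at most $2x$.

The metric ultraproduct $\prod_{\mathcal U}\mathrm{Sym}(n_l)$ is the group of sequences $(\sigma_l)$ with $\sigma_l\in\mathrm{Sym}(n_l)$, where two sequences are identified if their distance $d_H$ tends to $0$ along $\mathcal U$. A homomorphism $\Theta$ into this group is a *sofic representation* if it sends every nontrivial element to distance $1$ from the identity. If $\Theta(g)$ is represented by $(\sigma_l)$, then $(\Theta\otimes1_{k_l})(g)$ is represented by the permutations $\sigma_l\times\mathrm{id}$ of $[n_l]\times[k_l]$.

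## 3 The Integrality Gap of Amplification

This section states the two main estimates and explains the ideas behind them. Their complete proofs, which are independent of each other, are in Appendix A. We start with the obstruction to a linear bound.

**Proposition 4.** *There is a constant $c_0>0$ such that, for every $L=2^h$ with $h\ge4$, there are quadruples $A,B$ of permutations with*
$$
\delta_2(A,B)\le\frac1{2L}\qquad\text{and}\qquad\delta(A,B)\ge c_0\,\frac{h-3}{L}.
$$

*Proof Idea.* The points of $A$ and $B$ are the even and odd positions on many cycles of length $L$. With two copies, every point can be matched to both of its neighbours. With one copy, matching only to neighbours amounts to choosing an orientation of each cycle.

We use permutations that reflect the cycles or exchange their halves. If a bijection nearly commutes with these, it must choose its orientations almost independently in different places. Wherever the choices conflict, it has to match two distant points. This costs $\Omega(1/L)$ at each of $h-3$ scales. ∎

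Theorem 3 follows by choosing $L$ with $1/(2t)\le L<1/t$.

For the upper bound, consider a bijection $\Phi\colon V\times[k]\to W\times[k]$. It induces the doubly stochastic matrix
$$
Q(v,w):=\tfrac1k\,\big|\{i\mid\Phi(v,i)\in\{w\}\times[k]\}\big|.
$$
For blowups, $Q$ determines the cost of $\Phi$. For amplifications, it forgets too much.

**Example 5.** Let $A=B$ be the cyclic shift on $\mathbb Z_n$, let $k=n$, and let $\Phi(v,i):=(v+i,i)$. Then $\Phi$ is an isomorphism, and all entries of $Q$ are $1/n$. A uniformly random permutation matrix has expectation $Q$, yet it preserves only $O(1)$ edges in expectation.

We therefore round $\Phi$ itself, keeping track of the indices of the copies.

**Theorem 6.** *For every bijection $\Phi\colon V\times[k]\to W\times[k]$, there is a random bijection $\boldsymbol\pi\colon V\to W$ with the following property. Let $R\subseteq V^2$ and $S\subseteq W^2$ with $N:=|R|+|S|>0$, and define $t\in[0,1]$ by $|\Phi(kR)\,\triangle\,kS|=tkN$. Then*
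$$
\mathbb E\,|\boldsymbol\pi(R)\,\triangle\,S|\le2t^{1/3}N.
$$
*If $k=2$, then this expectation is also at most $t\log(4/t)\,N$.*

*Proof Idea.* We choose $(i,j)\in[k]^2$ at random and match all pairs $v,w$ with $\Phi(v,i)=(w,j)$ simultaneously. Shortcutting through the matched pairs gives a bijection between the $k$ copies of the remaining vertices, and we repeat. After $kT$ steps, an expected fraction of at most $e^{-T}$ of the vertices is unmatched.

An error of $\Phi$ affects a step with probability at most $2/k^2$, and it then creates fewer than $k$ new errors. Hence the errors multiply by at most $e^{2T}$ over $kT$ steps, whatever the value of $k$. Balancing $e^{-T}$ against $te^{2T}$ gives the bound. For $k=2$, the number of errors never increases. ∎

*Proof of Theorem 2.* Apply Theorem 6 to an optimal alignment of $kA$ and $kB$. The same $\boldsymbol\pi$ works for all pairs $(R_s,S_s)$. The corresponding values $t_s$, weighted by $|R_s|+|S_s|$, have mean $\delta_k$. Both bounds in Theorem 6 are concave in $t$, so Jensen's inequality gives $\delta\le2\delta_k^{1/3}$ for all $k$, and $\delta\le\delta_2\log(4/\delta_2)$.

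Now let $k=2^a$. The case $\delta_k=0$ is covered by the first bound. Otherwise, let $m<k$ be a power of two. Applying the second bound to $mA$ and $mB$ and using $\delta_{2m}\ge\delta_k$, we get $\delta_m\le\delta_{2m}\log(4/\delta_k)$. Combining these $a$ inequalities proves the claim. ∎

## 4 Conjugacy of Sofic Representations

*Proof of Theorem 1.* Enumerate $\Gamma=\{g_1,g_2,\dots\}$. Represent $\Theta_1(g_s)$ by $(\sigma_{s,l})_l$ and $\Theta_2(g_s)$ by $(\tau_{s,l})_l$. By assumption, there are permutations $\Phi_l$ of $[n_l]\times[k_l]$ such that, for every $s$,
$$
t_{s,l}:=d_H\big(\Phi_l(\sigma_{s,l}\times\mathrm{id})\Phi_l^{-1},\ \tau_{s,l}\times\mathrm{id}\big)
$$
tends to $0$ along $\mathcal U$.

Apply Theorem 6 to $\Phi_l$. The distribution of the random bijection does not depend on $s$. Hence it has an outcome $\pi_l$ with
$$
\sum_s2^{-s}\,d_H(\pi_l\sigma_{s,l}\pi_l^{-1},\tau_{s,l})\le2\sum_s2^{-s}\,t_{s,l}^{1/3}.
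$$
The series on the right converges uniformly in $l$, so its sum tends to $0$ along $\mathcal U$. Therefore each term on the left does too, and $(\pi_l)$ conjugates $\Theta_1$ to $\Theta_2$. ∎

## 5 Conclusion

Amplification can be cancelled with a polynomial loss that is independent of the number of copies. In particular, each point of $\mathrm{Sof}(\Gamma)$ contains at most one conjugacy class in any given sequence of dimensions. In contrast to edit distance under blowups, the loss cannot be linear.

We have determined the optimal bound only for two copies. For unrestricted $k$, it lies between $\Omega(t\log(1/t))$ and $2t^{1/3}$, and we leave open whether it is $t^{1-o(1)}$.

## A Proofs Omitted from Section 3

### A.1 The Lower Bound

We first construct an example with colours and many permutations, and then encode it by four permutations.

Let $\Omega:=\{\pm1\}^{\mathbb Z_L}$ be the set of *words*, multiplied pointwise. Let $X:=\Omega\times\mathbb Z_L$. The point $(\omega,x)$ has *colour* $\omega$ and *position* $x$. Let $V$ and $W$ be the sets of points with even and odd positions, respectively. We use two kinds of *moves*.

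* For even $c\in\mathbb Z_L$, the *reflection* at $c$ sends $(\omega,x)$ to $(\omega^c,c-x)$, where $\omega^c_{c-y}:=-\omega_y$.
* Let $a\in\mathbb Z_L$, $\xi\in\Omega$ and $H_a:=\{a+1,\dots,a+L/2\}$. Write $\xi=\xi^{\rm in}\xi^{\rm out}$, where $\xi^{\rm in}$ is $1$ outside $H_a$ and $\xi^{\rm out}$ is $1$ on $H_a$. The *crossover* $(a,\xi)$ sends $(\omega,x)$ to $(\omega\xi^{\rm out},x)$ if $x\in H_a$, and to $(\omega\xi^{\rm in},x)$ otherwise.

All moves are involutions that preserve $V$ and $W$. A *random move* is a uniform reflection or a uniform crossover, each with probability $1/2$.

**Lemma 7.** *There is a colour-preserving bijection $\Phi\colon V\times\{\pm1\}\to W\times\{\pm1\}$ that fails for each move on at most a fraction $2/L$ of the points.*

*Proof.* Let $\Phi((\omega,x),i):=((\omega,y),j)$, where $y$ and $j$ are determined by
$$
y=x+i\omega_x\qquad\text{and}\qquad x=y+j\omega_y.
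$$
This rule is symmetric, so it defines a bijection. Reflections preserve both equations. A crossover preserves them, together with the equality of the two colours, whenever $x$ and $y$ lie on the same side of $H_a$. For each $\omega$, this excludes only two of the $L$ pairs $(x,i)$. ∎

**Lemma 8.** *Every colour-preserving bijection $\pi\colon V\to W$ fails for a random move at a uniform point of $V$ with probability at least $(h-3)/(48L)$.*

*Proof.* Let $\varepsilon_{\rm r}$ and $\varepsilon_{\rm c}$ be the failure probabilities for a uniform reflection and a uniform crossover, respectively.

If $\pi(\omega,x)=(\omega,y)$, we draw an *arrow* of $\omega$ from $x$ to $y$ along the shorter arc of $\mathbb Z_L$. Its length $\lambda$ is odd, and hence less than $L/2$. We say that the arrow *fails* for a move if $\pi$ does so at $(\omega,x)$.

The ends of an arrow of length $\lambda$ are separated by $H_a$ for exactly $2\lambda$ values of $a$. In that case the arrow fails for every $\xi\ne1$, because its ends receive different colours. For a uniform arrow, we thus have
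$$
\mathbb E\,\lambda\le L\varepsilon_{\rm c}.\tag{1}
$$

Fix a scale $\ell\in\{2,4,\dots,2^{h-3}\}$. Call an arrow *short* if $\lambda\le\ell$, and *long* otherwise. Let $u(\ell)$ be the fraction of long arrows. For a uniform arrow and a uniform reflection, let
$$
b_{\rm r}(\ell):=\mathbb E\Big[\frac\lambda\ell\cdot\mathbb 1[\text{the arrow is short and fails}]\Big].
$$
Define $b_{\rm c}(\ell)$ likewise for crossovers. The failing short arrows of a uniform word then have expected total length $L\ell\,b_{\rm r}(\ell)/2$ and $L\ell\,b_{\rm c}(\ell)/2$, respectively. Summing geometric series over the scales gives
$$
\sum_\ell b_{\rm r}(\ell)\le2\varepsilon_{\rm r},\qquad
\sum_\ell b_{\rm c}(\ell)\le2\varepsilon_{\rm c},\qquad
\sum_\ell\ell\,u(\ell)\le2\,\mathbb E\,\lambda.\tag{2}
$$

*Segment* $p$ is the arc from $p$ to $p+1$. Let $F(\omega,p)$ be the number of short arrows of $\omega$ that traverse it forwards, minus the number that traverse it backwards. Put
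$$
J(\omega,p):=F(\omega,p)-\tfrac12(-1)^p,\qquad s(\omega,p):=\operatorname{sign}J(\omega,p),\qquad\mu(p):=\mathbb E_\omega\,s(\omega,p).
$$
Since $J$ takes values in $\mathbb Z+\frac12$, we always have $s\in\{\pm1\}$. This sign plays the role of the orientation at scale $\ell$.

Choose $a,\omega,\xi$ uniformly and independently. Given these, choose independently and uniformly
$$
p\in\{a-2\ell,\dots,a-\ell-1\}\qquad\text{and}\qquad p'\in\{a+\ell+1,\dots,a+2\ell\}.
$$

*Step 1: Only long arrows change the orientation.* If $y$ is an end of a short arrow, then $F(\omega,y)-F(\omega,y-1)=(-1)^y$, and so $J(\omega,y)=J(\omega,y-1)$. Each of the $4\ell$ positions $a-2\ell+1,\dots,a+2\ell$ is an end of a long arrow with probability $u(\ell)$. Hence
$$
\Pr[s(\omega,p)\ne s(\omega,p')]\le4\ell\,u(\ell).\tag{3}
$$

*Step 2: The orientation hardly depends on the other half of the word.* As $3\ell<L/2$, every short arrow traversing segment $p'$ lies inside $H_a$. If such an arrow of $\omega$ does not fail for the crossover $(a,\xi)$, then it is also an arrow of $\omega\xi^{\rm out}$, and conversely. Thus $s(\omega,p')=s(\omega\xi^{\rm out},p')$ unless a failing short arrow of one of these two words traverses segment $p'$.

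Given $(a,\xi)$, each of the two words is uniform, and $p'$ is independent of it and uniform on $\ell$ segments. Each word therefore contributes a probability of at most $L\,b_{\rm c}(\ell)/2$. The same argument applies to $p$ and the complement of $H_a$. We obtain
$$
\Pr[s(\omega,p)\ne s(\omega\xi^{\rm in},p)]+\Pr[s(\omega,p')\ne s(\omega\xi^{\rm out},p')]\le2L\,b_{\rm c}(\ell).\tag{4}
$$

*Step 3: The orientation is almost unbiased.* The reflection at $c$ maps segment $y$ to segment $y^*:=c-1-y$, reversing both its direction and its parity. It maps the non-failing arrows of $\omega$ bijectively to those of $\omega^c$. Hence $J(\omega^c,y^*)=-J(\omega,y)$ unless a failing short arrow traverses segment $y$ in $\omega$ or segment $y^*$ in $\omega^c$. For uniform $c,\omega,y$, this exception has probability at most $\ell\,b_{\rm r}(\ell)$. Consequently,
$$
\mathbb E\,|\mu(y)+\mu(y^*)|\le2\ell\,b_{\rm r}(\ell),
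$$
where $(y,y^*)$ is a uniform pair of positions of opposite parity.

Given a uniform $y$, choose $y_1$ of the opposite parity and $y_2$ of the same parity, uniformly and independently. The last bound applies to each of the three brackets in
$$
\mu(y)+\mu(y+1)=[\mu(y)+\mu(y_1)]-[\mu(y_1)+\mu(y_2)]+[\mu(y_2)+\mu(y+1)].
$$
Thus $\mathbb E\,|\mu(y)+\mu(y+1)|\le6\ell\,b_{\rm r}(\ell)$. Splitting the range of $p$ into $\ell/2$ pairs of consecutive positions yields
$$
\mathbb E[\mu(p)\mu(p')]\le\mathbb E_a\big|\mathbb E[\mu(p)\mid a]\big|\le3\ell\,b_{\rm r}(\ell).\tag{5}
$$

*Step 4: Summing over the scales.* Given $a,p,p'$, the words $\omega\xi^{\rm in}$ and $\omega\xi^{\rm out}$ are independent and uniform. By (5),
$$
\Pr[s(\omega\xi^{\rm in},p)\ne s(\omega\xi^{\rm out},p')]=\frac{1-\mathbb E[\mu(p)\mu(p')]}2\ge\frac12-L\,b_{\rm r}(\ell).
$$
Comparing this with (3) and (4), we find
$$
\tfrac12\le L\,b_{\rm r}(\ell)+2L\,b_{\rm c}(\ell)+4\ell\,u(\ell).
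$$
We sum over the $h-3$ scales and use (1) and (2) to get
$$
\frac{h-3}2\le2L\varepsilon_{\rm r}+12L\varepsilon_{\rm c}\le24L\cdot\frac{\varepsilon_{\rm r}+\varepsilon_{\rm c}}2.\qquad∎
$$

For the encoding, let $\alpha:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\beta:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By Selberg's theorem, the Cayley graphs of the groups $\mathrm{SL}_2(\mathbb F_q)$ with these generators form an expander family. Expansion passes to transitive actions by taking preimages in the group, which gives the following statement.

**Lemma 9** (see [10, Section 4.4])**.** *There is a $\gamma>0$ such that, for every prime $q$, every transitive $\mathrm{SL}_2(\mathbb F_q)$-set $Y$ and every $Z\subseteq Y$ with $|Z|\le|Y|/2$,*
$$
|\alpha Z\setminus Z|+|\beta Z\setminus Z|\ge\gamma|Z|.
$$

*Proof of Proposition 4.* Fix a list of moves, with repetitions, whose uniformly chosen entry is a random move. Let $q$ be a prime larger than both $|\Omega|$ and the length of this list. Let $P:=\mathbb F_q\cup\{\infty\}$ be the projective line, on which $\mathrm{SL}_2(\mathbb F_q)$ acts $2$-transitively.

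Define $(g_z)_{z\in P}$ by repeating the list as often as it fits and filling the remaining places with the identity. The copies of the list occupy at least half of $P$. Let $\chi\colon X\to\mathbb F_q$ take equal values on two points exactly if they have the same colour. Consider the four permutations of $X\times P$ that send $(v,z)$ to
$$
(v,\alpha z),\qquad(v,\beta z),\qquad(g_zv,z),\qquad(v,z+\chi(v)).
$$
Let $A$ and $B$ be their restrictions to $V\times P$ and $W\times P$.

The map of Lemma 7, extended by the identity on $P$, fails only for the third permutation, and on at most a fraction $2/L$ of the points. Hence $\delta_2(A,B)\le1/(2L)$.

Now let $\Pi\colon V\times P\to W\times P$ attain $\delta:=\delta(A,B)$. For $v\in V$, let $e_v$ count the failures of $\Pi$ on $\{v\}\times P$ for the first two permutations. Then $\sum_ve_v\le4\delta|V||P|$. Fix $v$, write $\Pi(v,z)=(f_1(z),f_2(z))$, and apply Lemma 9 twice.

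* The set $Z:=\{(z,f_2(z))\mid f_2(z)\ne z\}$ contains at most half of the ordered pairs of distinct points of $P$. It satisfies $|\alpha Z\setminus Z|+|\beta Z\setminus Z|\le e_v$. Thus $|Z|\le e_v/\gamma$.
* The quantities $|\alpha C\setminus C|+|\beta C\setminus C|$, summed over the level sets $C$ of $f_1$, total at most $e_v$. Let $f_1^{-1}(w_v)$ be a largest level set. Each of the others has size at most $|P|/2$, so their total size is at most $e_v/\gamma$.

It follows that $\Pi(v,z)=(w_v,z)$ for all but at most $2e_v/\gamma$ values of $z$.

Call $v$ *good* if $2e_v/\gamma<|P|/2$. Since $\Pi$ is injective, so is $v\mapsto w_v$ on the good points. Extend this map to a bijection $\pi_0\colon V\to W$. For every $v$, good or not, $\Pi$ and $\pi_0\times\mathrm{id}$ differ on at most $4e_v/\gamma$ points of $\{v\}\times P$. Therefore $\pi_0\times\mathrm{id}$ fails for each of the four permutations on a fraction of at most
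$$
\eta:=(4+32/\gamma)\,\delta.
$$

By the third permutation, $\pi_0$ fails for a random move with probability at most $2\eta$. If $\pi_0$ changes the colour of $v$, then $\pi_0\times\mathrm{id}$ fails for the fourth permutation at all $(v,z)$ with $z\ne\infty$. So $\pi_0$ changes the colour of at most a fraction $2\eta$ of the points.

Each colour occurs equally often in $V$ and $W$, so we can rematch these points to obtain a colour-preserving bijection. It fails for a random move with probability at most $6\eta$. Lemma 8 now gives $6\eta\ge(h-3)/(48L)$, as required. ∎

### A.2 The Upper Bound

We prove Theorem 6. For $k=1$ we can take $\boldsymbol\pi=\Phi$, so let $k\ge2$. We may assume that $V$ and $W$ are disjoint.

**The Rounding Process.** The process maintains the sets $V'\subseteq V$ and $W'\subseteq W$ of unmatched vertices, together with a bijection $\Psi\colon V'\times[k]\to W'\times[k]$. Initially, $\Psi=\Phi$. Each step does the following.

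1. Choose $(i,j)\in[k]^2$ uniformly and independently of the past.
2. For all $v,w$ with $\Psi(v,i)=(w,j)$, *match* $v$ to $w$ by setting $\boldsymbol\pi(v):=w$.
3. For every $v$ that is still unmatched and every $p\in[k]$, define $\Psi'(v,p)$ as follows. Start at $\Psi(v,p)$. As long as the current value $(w,q)$ has a newly matched vertex $w$, replace it by $\Psi(\boldsymbol\pi^{-1}(w),q)$.
4. Remove the newly matched vertices and replace $\Psi$ by $\Psi'$.

The pairs in item 2 form a matching, because $\Psi$ is a bijection.

To justify item 3, consider the digraph on $(V'\cup W')\times[k]$ with the arcs $(v,p)\to\Psi(v,p)$ and, for newly matched $w$, the arcs $(w,q)\to(\boldsymbol\pi^{-1}(w),q)$. All in- and outdegrees are at most $1$. The sources are the copies of the vertices of $V'$ that stay unmatched, and the sinks are the copies of the vertices of $W'$ that stay unmatched. The maximal paths therefore define a bijection from sources to sinks, and this bijection is $\Psi'$.

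Each unmatched vertex is matched by exactly $k$ of the $k^2$ choices of $(i,j)$, and so with probability $1/k$. Hence $\boldsymbol\pi$ is almost surely a bijection after finitely many steps. Further steps do nothing. Note that the process does not refer to $R$ or $S$.

**Links and Loose Ports.** Fix $R$ and $S$. An edge of $R\cup S$ is *active* as long as none of its ends is matched. An active edge $e$ has $k$ *ports* $(e,p)$, where $p\in[k]$. For active edges $r=(v_1,v_2)\in R$ and $s=(w_1,w_2)\in S$, the ports $(r,p)$ and $(s,q)$ are *linked* if
$$
\Psi(v_1,p)=(w_1,q)\qquad\text{and}\qquad\Psi(v_2,p)=(w_2,q).
$$
Every port is linked to at most one other port. A port without a link is *loose*. Let $U_m$ be the number of loose ports after $m$ steps. Initially,
$$
U_0=|\Phi(kR)\,\triangle\,kS|=tkN.
$$

Consider a step with choice $(i,j)$. The *selected port* of an active edge $e$ is $(e,i)$ if $e\in R$, and $(e,j)$ if $e\in S$. Exactly one of the following happens to $e$.

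* It *survives*: none of its ends is matched in this step.
* It is *settled*: one of its ends is matched, and its selected port was linked.
* It is *lost*: one of its ends is matched, and its selected port was loose.

Let $\Lambda_m$ be the number of edges lost in step $m+1$.

**Observation 10.** *The edges settled in a step form disjoint couples $(r,s)\in R\times S$. For each couple, both ends of $r$ are matched in this step, and $\boldsymbol\pi(r)=s$.*

*Proof.* Let $r=(v_1,v_2)\in R$ be settled, with $(r,i)$ linked to $(s,q)$. Some end $v_c$ is matched, so $\Psi(v_c,i)$ has second coordinate $j$. Hence $q=j$. By the definition of a link, both ends of $r$ are then matched to the corresponding ends of $s$. Moreover, the selected port of $s$ is linked to that of $r$, so $s$ is settled as well. The argument for a settled edge of $S$ is symmetric. ∎

**Lemma 11.** $\mathbb E\,\Lambda_m\le\dfrac2{k^2}\,\mathbb E\,U_m$.

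*Proof.* Condition on the first $m$ steps. Consider a loose port $(r,p)$ with $r=(v_1,v_2)\in R$. For $r$ to be lost with selected port $(r,p)$, we need $i=p$, and $j$ must be the second coordinate of $\Psi(v_1,p)$ or of $\Psi(v_2,p)$. This leaves at most two choices of $(i,j)$. The same holds for the loose ports of $S$, with $\Psi^{-1}$ in place of $\Psi$. Summing over all loose ports proves the claim. ∎

The next lemma is the heart of the proof. It says that shortcuts through settled edges create no additional loose ports, however long the shortcuts are.

**Lemma 12.** $U_{m+1}\le U_m+(k-2)\Lambda_m$.

*Proof.* Start with the ports and links present before step $m+1$. Delete the lost edges one at a time, together with their ports and links. Each lost edge has a loose port, so each deletion removes at least one unlinked port and creates at most $k-1$. At the end, at most $U_m+(k-2)\Lambda_m$ of the remaining ports have no link. Call these ports *exposed*.

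Form a digraph $D$ on the remaining ports, which belong to the surviving and the settled edges. Direct every remaining link from its $R$-port to its $S$-port. For every settled couple $(r,s)$ and every $q\in[k]$, add the arc $(s,q)\to(r,q)$. All in- and outdegrees in $D$ are at most $1$, so $D$ is a disjoint union of paths and cycles.

A port $(r_0,p)$ of a surviving edge $r_0\in R$ has no incoming arc. It therefore starts one of these paths, possibly of length zero. Ports of settled edges of $S$ always have an outgoing arc, so the path ends either at an exposed $R$-port or at a port of a surviving edge of $S$. In the second case, it has the form
$$
(r_0,p)\to(s_1,q_1)\to(r_1,q_1)\to(s_2,q_2)\to\dots\to(s_b,q_b),
$$
where $(r_a,s_a)$ is a settled couple for $1\le a<b$, and $s_b$ survives.

Fix $c\in\{1,2\}$, and replace each edge on this path by its $c$-th end. By Observation 10, we obtain exactly the path followed in item 3 of the process. Thus $\Psi'$ sends the $c$-th end of $r_0$ in copy $p$ to the $c$-th end of $s_b$ in copy $q_b$. This holds for both values of $c$, so $(r_0,p)$ and $(s_b,q_b)$ are linked after the step.

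Consequently, every $R$-port that is loose after the step starts a path of $D$ that ends at an exposed $R$-port. Distinct ports start disjoint paths. Following the paths backwards, we see in the same way that the $S$-ports that are loose after the step inject into the exposed $S$-ports. Hence $U_{m+1}$ is at most the number of exposed ports. ∎

*Proof of Theorem 6.* Lemmas 11 and 12 give
$$
\mathbb E\,U_m\le tkN\Big(1+\frac{2(k-2)}{k^2}\Big)^m.
$$
By Observation 10, settled edges do not contribute to $\boldsymbol\pi(R)\,\triangle\,S$. After $m$ steps, every other edge has been lost or is still active. A given edge is still active with probability at most $(1-1/k)^m$. Using Lemma 11 once more, we obtain, for every $m\ge0$,
$$
\frac{\mathbb E\,|\boldsymbol\pi(R)\,\triangle\,S|}{N}\le\Big(1-\frac1k\Big)^m+\frac{2t}k\sum_{l=0}^{m-1}\Big(1+\frac{2(k-2)}{k^2}\Big)^l.\tag{6}
$$
If $t=0$, the theorem follows by letting $m\to\infty$. So let $t>0$.

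The right-hand side of (6) is at most $(1-1/k)^m+t(1+2/k)^m$, while the left-hand side does not depend on $m$. We average over a Poisson distributed $m$ with mean $kT$. Since $\mathbb E\,x^m=e^{kT(x-1)}$, this gives
$$
\frac{\mathbb E\,|\boldsymbol\pi(R)\,\triangle\,S|}{N}\le e^{-T}+te^{2T}.
$$
For $T:=\frac13\ln(1/t)$, both terms equal $t^{1/3}$.

Finally, if $k=2$, the right-hand side of (6) equals $2^{-m}+tm$. For $m:=\lceil\log(1/t)\rceil$, this is at most $t\log(4/t)$. ∎
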